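\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Ex}{Ex}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\dgCat}{\mathbf{dgCat}}
\newcommand{\Chp}{\mathbf{Ch}_{pe}}
\newcommand{\RHom}{R\underline{\mathrm{Hom}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fU}{\mathfrak U}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{repmain}{Theorem \ref{thm-main}}
\newtheorem*{repsheaf}{Theorem \ref{thm-sheaf}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
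\newtheorem{eg}{Example}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\title{Morita Cohomology by Subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Holstein's theorem that the Morita cohomology of a locally contractible space is quasi-equivalent to its dg-category of $\infty$-local systems. Earlier proofs import the hypercover theorem of Dugger and Isaksen, or Lurie's version of it. Here the topology is reduced to one use of the Lebesgue number lemma in each dimension, and the sheaf theory to the naturality of a single map.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the comparison between two kinds of cohomology with coefficients in dg-categories, both introduced by Holstein \cite{Hol}.

The first is sheaf-theoretic. A ring $k$ is a dg-category with one object, and it is Morita equivalent to the dg-category $\Chp$ of perfect complexes. The \emph{Morita cohomology} $\cat H^M(X)$ of a space $X$ is obtained by hypersheafifying the constant presheaf $\underline k$ and taking global sections. The second is singular: it is the cotensor $\cat Y(X)=\Chp^{\Sing X}$, called the dg-category of \emph{$\infty$-local systems}. The main theorem of \cite{Hol} identifies the two.

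\begin{repmain}
Let $k$ be a commutative ring and $X$ a locally contractible space. Then $\cat H^M(X)$ and $\cat Y(X)$ are quasi-equivalent.
\end{repmain}

No separation axiom or paracompactness is required of $X$, and the characteristic of $k$ is arbitrary. We obtain the theorem by writing down the hypersheafification.

\begin{repsheaf}
Let $X$ be locally contractible and let $P$ be a fibrant object of a model category. Then $W\mapsto P^{\Sing W}$ is a hypersheafification of the constant presheaf $\underline P$.
\end{repsheaf}

Two things have to be shown.
\begin{itemize}
\item[(A)] The functor $\Sing$ takes hypercovers to homotopy colimits.
\item[(B)] Maps into a hypersheaf depend only on the values of the source on a basis.
\end{itemize}
For (A) we have to label the simplices of a polyhedron mapping to $X$ by members of the hypercover containing their images. We ask for more: the label of a simplex must contain the image of its whole closed star. This condition survives subdivision, and it allows the labels to be chosen one dimension at a time (Lemma \ref{lemma-label}). For (B) we use a hypercover by basic sets that is functorial in the open set being covered. The required inverse map is then given by a formula (Lemma \ref{lemma-basis}).

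We also derive the two other descriptions of Morita cohomology in \cite{Hol}: as a homotopy limit over a good hypercover (Theorem \ref{thm-cech}), and as representations of chains on the loop space (Theorem \ref{thm-loop}).

\subsection*{Relation to other work}

Holstein builds the hypersheafification as a homotopy limit over a basis, analyses it with homotopy ends and derived internal homs, and passes to $\Sing X$ through a good hypercover. Statement (A) is quoted from \cite{DI}.

The plan of combining (A) and (B) directly is not new. It is followed by Haine, Porta and Teyssier \cite[Section 2.1]{HPT} for coefficients in a presentable $\infty$-category, and theirs is the shortest earlier route to the theorem that we know. Petersen \cite{Pet} argues similarly for abelian coefficients, using stalks in place of a basis. Both papers take the two ingredients from the literature. Our simplification lies in the proofs of these ingredients, chiefly that of (A).

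Dugger and Isaksen \cite{DI} start from Gray's theorem on covers by two open sets and May's extension of it by Zorn's lemma. They treat \v Cech covers, with an appendix on homotopy colimits of non-cofibrant spaces, then bounded hypercovers by a bisimplicial retract argument, and finally all hypercovers by truncation. The proof used in \cite{HPT} is Lurie's \cite[Proposition A.3.2 and Lemma A.3.10]{HA}. It establishes a homotopical small simplices theorem, deduces descent for open covers, and then passes to the hypercompletion of an $\infty$-topos. Lemma \ref{lemma-label} treats an arbitrary hypercover at once, so none of these intermediate results is needed. Its tools are classical. Star conditions and Lebesgue numbers come from simplicial approximation, and extending over successive skeleta while refining a cover goes back to Lefschetz's partial realizations \cite{Lef}. The induction can be seen as a geometric counterpart of the induction over coskeleta in \cite{DI}.

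Statement (B) follows from the theorem that hypersheaves are right Kan extended from a basis, see \cite[Theorem A.6]{Aok}, \cite[Proposition 3.12.11]{BGH} and \cite{DHS}. The closest argument to ours is that of Dyckerhoff, Heine and Schneider \cite{DHS}. They use the same hypercover, which comes from \cite[Section 4]{DI}, together with a cofinality argument. We need neither cofinality nor Kan extensions.

The passage to the loop space is formal. There we follow the strategy of \cite{Hol}, with Lurie's rigidification in place of the loop groupoid.

\subsection*{Outline}

Section \ref{sect-prelim} states the standard facts we use. In \ref{sect-presheaves} we recall the definition of Morita cohomology and prove (B), and in \ref{sect-constant} we prove (A) and Theorem \ref{thm-sheaf}. The main theorem follows in \ref{sect-singular} and the loop space description in \ref{sect-loop}. Section \ref{sect-eg} contains two examples.

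\section{Preliminaries}\label{sect-prelim}

\subsection{Notation and conventions}

Throughout, $k$ is a commutative ring. A space is called \emph{locally contractible} if it has a basis of weakly contractible open sets. This includes the spaces of \cite{Hol}, which have a basis of contractible open sets. The nerve of a category $C$ is written $NC$.

Model categories have functorial factorizations, and $\holim$ is the Bousfield--Kan homotopy limit. On diagrams of fibrant objects it is a functor with fibrant values that preserves weak equivalences and receives a natural map from the limit. The homotopy colimit of a simplicial object in $\sSet$ is its diagonal. See \cite[Chapters 18 and 19]{Hir}.

\subsection{Differential graded categories}\label{sect-dg}

We write $\dgCat_{DK}$ for the model category of dg-categories and quasi-equivalences, and $\dgCat_{Mor}$ for its left Bousfield localization at the Morita equivalences \cite{Tab05,Kel}. The functor $k\to\Chp$ is a Morita fibrant replacement. A dg-functor between Morita fibrant dg-categories induces an exact functor of triangulated categories on $H_0$. As for any left Bousfield localization, the two structures give the same weak equivalences and homotopy limits of Morita fibrant objects, and the same mapping spaces into them.

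By \cite[Corollaries 4.9 and 4.10]{Toe}, $\pi_0\Map(k,\cat D)$ is the set of isomorphism classes in $H_0(\cat D)$, and $\pi_2(\Map(k,\cat D),z)\cong H_1\cat D(z,z)$. Here mapping spaces are taken in $\dgCat_{DK}$, the grading is homological, and both identifications are natural.

\begin{lemma}\label{lemma-detect}
Let $\Phi\colon\cat D\to\cat E$ be a dg-functor between Morita fibrant dg-categories. If $\Map(k,\Phi)$ is a weak equivalence then $\Phi$ is a quasi-equivalence.
\end{lemma}

\begin{proof}
From $\pi_0$ we see that $H_0\Phi$ is essentially surjective. From $\pi_2$ we see that $H_1\cat D(z,z)\to H_1\cat E(\Phi z,\Phi z)$ is bijective for all $z$. For $z=x[n-1]\oplus y$ this map has $H_n\cat D(x,y)\to H_n\cat E(\Phi x,\Phi y)$ as a direct summand. So the latter is bijective for all $x$, $y$ and $n\in\mathbb Z$.
\end{proof}

\subsection{Simplicial resolutions}\label{sect-cotensor}

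Let $P$ be a fibrant object of a model category $\cat M$. A simplicial resolution $P_*$ with $P_0=P$ determines a left Quillen functor
\[\sSet\to\cat M\op,\qquad K\mapsto P^K,\]
with $P^{\Delta^0}=P$, which up to weak equivalence is independent of the resolution \cite[Chapter 5]{Hov}. Thus $P^K$ is always fibrant, and $K\mapsto P^K$ preserves weak equivalences and takes coproducts and homotopy colimits to products and homotopy limits. In particular the constant diagram with value $P$ on a small category $C$ has homotopy limit $P^{NC}$.

A simplicial resolution of $\Chp$ in $\dgCat_{Mor}$ is also one in $\dgCat_{DK}$. So $\Chp^K$ has the same meaning in both structures.

\subsection{Subdivision}\label{sect-sd}

A \emph{complex} will be a finite Euclidean simplicial complex whose simplices have compatibly ordered vertices. We view it as a simplicial set, so its simplices may be degenerate. For a simplex $\sigma$ of $K$ let $|\sigma|$ be its image in $|K|$, and let the \emph{star} $\St\sigma$ be the union of the closed simplices of $K$ that contain $|\sigma|$. The star is compact and lies in the star of every face of $\sigma$.

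A \emph{subdivision} $K'$ of $K$ will always be an iterated barycentric subdivision, and we identify $|K'|=|K|$. By subdividing often enough we can make the diameters of all stars as small as we like. Order barycentres by inclusion of simplices. Sending the barycentre of a simplex to its last vertex, and iterating, gives a map of simplicial sets $\lambda\colon K'\to K$. It takes $L'$ into $L$ for every subcomplex $L$. Hence, for simplices $\tau$ of $K'$ and $\sigma$ of $K$,
\begin{equation}\label{eq-carrier}
|\tau|\subset|\sigma|\quad\Longrightarrow\quad|\lambda\tau|\subset|\sigma|.
\end{equation}
It follows that
\begin{equation}\label{eq-star}
\St\tau\subset\St\lambda\tau,
\end{equation}
where the first star is taken in $K'$ and the second in $K$. Indeed, a closed simplex of $K'$ containing $|\tau|$ lies in some closed simplex $|\sigma|$ of $K$, and $|\sigma|\subset\St\lambda\tau$ by \eqref{eq-carrier}.

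We use two theorems of Kan about an arbitrary simplicial set $D$, see \cite{Kan} or \cite{Jar}. The first is simplicial approximation: if $L$ is a complex, every continuous map $|L|\to|D|$ is homotopic to the realization of a simplicial map $L'\to D$ for some subdivision $L'$. The second is that the natural map $D\to\Ex D$ is a weak equivalence. Here the $n$-simplices of $\Ex D$ are the maps to $D$ from the barycentric subdivision of $\Delta^n$.

\section{Morita Cohomology}

\subsection{Cohomology of presheaves}\label{sect-presheaves}

Fix a space $X$ and a model category $\cat M$. We describe hypercovers through their indexing simplicial sets, as in \cite{DHS}.

\begin{defn}
A \emph{hypercover} $(I,U)$ of an open set $W\subset X$ is a simplicial set $I$ with an open set $U_i\subset W$ for each simplex $i$, subject to two conditions. First, $U_i\subset U_{\theta^*i}$ for every simplicial operator $\theta$. Second, for every $n\geq0$ and every $b\colon\partial\Delta^n\to I$ with faces $b_0,\dots,b_n$,
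\begin{equation}\label{eq-hyper}
\bigcup_{i\in I_n,\ \partial i=b}U_i=U_{b_0}\cap\dots\cap U_{b_n}.
\end{equation}
For $n=0$ the right-hand side is read as $W$.
\end{defn}

The first condition implies that degeneracies do not change $U_i$. If $h_V$ denotes the presheaf represented by $V$, then \eqref{eq-hyper} is the usual condition on the matching maps of the simplicial presheaf $[n]\mapsto\coprod_{i\in I_n}h_{U_i}$.

We write $[F,G]$ for morphisms in the homotopy category of $\cat M$-valued presheaves on $X$, formed with respect to \emph{levelwise} weak equivalences.

\begin{defn}
A levelwise fibrant presheaf $G$ is a \emph{hypersheaf} if
\begin{equation}\label{eq-descent}
G(W)\to\holim_{[n]\in\Delta}\prod_{i\in I_n}G(U_i)
\end{equation}
is a weak equivalence for all open $W$ and all hypercovers $(I,U)$ of $W$. A \emph{hypersheafification} of a presheaf $F$ is a map to a hypersheaf $F^\#$ that induces a bijection $[F^\#,G]\to[F,G]$ for every hypersheaf $G$. It is unique up to isomorphism in the homotopy category, and we put $R\Gamma(X,F)=F^\#(X)$.
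\end{defn}

In \cite{Hol} Morita cohomology is defined in two ways, according to the ground ring. Over a field one takes $\cat M=\dgCat_{Mor}$ and forms the \emph{local model structure}. This is the left Bousfield localization of the projective model structure on presheaves at the maps
\begin{equation}\label{eq-loc}
\hocolim_{[n]\in\Delta\op}\coprod_{i\in I_n}h_{U_i}\cdot k\longrightarrow h_W\cdot k
\end{equation}
given by hypercovers. Here $h_V\cdot k$ has value $k$ on subsets of $V$ and is empty elsewhere.

\begin{defn}[Holstein]
Let $X$ be locally contractible. If $k$ is a field, $\cat H^M(X)$ is the value at $X$ of a fibrant replacement of $\underline k$ in the local model structure. Over other rings $\cat H^M(X)=\holim_{\fB\op}\Chp$, where $\fB$ is a basis of weakly contractible sets ordered by inclusion.
\end{defn}

\begin{rk}
In \cite{Hol} one first localizes at covering sieves. This does not affect the outcome, as a sieve is levelwise weakly equivalent to the \v Cech hypercover of its members. To make \eqref{eq-loc} a set of maps, bound the size of $I$ by an infinite cardinal that is at least the number of open sets of $X$. All our arguments hold with any such bound.
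\end{rk}

\begin{lemma}\label{lemma-local}
The fibrant objects of the local model structure are exactly the hypersheaves. Hence a fibrant replacement in this structure is a hypersheafification.
\end{lemma}

\begin{proof}
Let $G$ be levelwise fibrant. By adjunction $\Map(h_V\cdot k,G)\simeq\Map(k,G(V))$. So applying $\Map(-,G)$ to \eqref{eq-loc} gives the same map as applying $\Map(k,-)$ to \eqref{eq-descent}, and the first claim follows from Lemma \ref{lemma-detect}. A fibrant replacement is a local equivalence, so it induces a bijection on $[-,G]=\pi_0\Map(-,G)$ for all fibrant $G$.
\end{proof}

We return to a general $\cat M$ and prove (B). An open cover $\fU$ of $W$ is \emph{complete} if the intersection of any two members is a union of members. Let $E(\fU)=\Ex N(\fU\op)$. Explicitly, an $n$-simplex of $E(\fU)$ is an inclusion-reversing map $i$ from the nonempty subsets of $[n]$ to $\fU$, and $(\theta^*i)(S)=i(\theta S)$. Put $U_i=i([n])$.

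\begin{lemma}\label{lemma-complete}
If $\fU$ is a complete cover of $W$ then $(E(\fU),U)$ is a hypercover of $W$.
\end{lemma}

\begin{proof}
Clearly $U_i\subset U_{\theta^*i}$. A map $b\colon\partial\Delta^n\to E(\fU)$ is an inclusion-reversing map on the proper nonempty subsets of $[n]$. To fill it is to choose a member of $\fU$ inside $U_{b_0}\cap\dots\cap U_{b_n}$. By completeness these members cover the intersection.
\end{proof}

\begin{lemma}\label{lemma-basis}
Let $\fB$ be a basis of $X$, and let $c\colon F_1\to F_2$ be a map of presheaves that is a weak equivalence on every member of $\fB$. Then $c^*\colon[F_2,G]\to[F_1,G]$ is bijective for every hypersheaf $G$.
\end{lemma}

\begin{proof}
We may work throughout with levelwise fibrant presheaves. The members of $\fB$ inside an open set $W$ form a complete cover $\fB_W$ of $W$, and $E(\fB_V)\subset E(\fB_W)$ if $V\subset W$. So for each $F$ we have a presheaf
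\[F^+(W)=\holim_{[n]\in\Delta}\prod_{i\in E(\fB_W)_n}F(U_i)\]
and a natural map $\eta_F\colon F\to F^+$. The functor $F\mapsto F^+$ preserves levelwise weak equivalences, so it descends to the homotopy category together with $\eta$. There $c^+$ is invertible because every $U_i$ is in $\fB$, and $\eta_G$ is invertible by Lemma \ref{lemma-complete}. For $\phi\in[F_1,G]$ put
\[e(\phi)=\eta_G^{-1}\,\phi^+\,(c^+)^{-1}\,\eta_{F_2}\in[F_2,G].\]
Naturality of $\eta$ gives $e(\phi)\,c=\eta_G^{-1}\phi^+\eta_{F_1}=\phi$. For $\psi\in[F_2,G]$ it gives $e(\psi c)=\eta_G^{-1}\psi^+\eta_{F_2}=\psi$. So $e$ is inverse to $c^*$.
\end{proof}

\subsection{The constant hypersheaf}\label{sect-constant}

We now prove (A). Let $(I,U)$ be a hypercover of an arbitrary space $W$. Let $D\subset I\times\Sing W$ consist of the pairs $(i,s)$ for which the singular simplex $s$ has image in $U_i$. This is the diagonal of $[n]\mapsto\coprod_{i\in I_n}\Sing U_i$, so
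\[D\simeq\hocolim_{[n]\in\Delta\op}\coprod_{i\in I_n}\Sing U_i.\]
A simplicial map $K\to D$ is a pair $(g,f)$, where $g\colon K\to I$ is simplicial, $f\colon|K|\to W$ is continuous, and $f(|\sigma|)\subset U_{g\sigma}$ for every simplex $\sigma$. We use the letter $f$ also for restrictions of $f$.

\begin{lemma}\label{lemma-label}
Let $L\subset K$ be complexes, let $f\colon|K|\to W$ be continuous, and let $(g,f)\colon L\to D$ be a simplicial map. Then there are a subdivision $K'$ and a simplicial map $(h,f)\colon K'\to D$ with $h=g\lambda$ on $L'$.
\end{lemma}

\begin{proof}
Let $M$ be a subcomplex of $K$ or of a subdivision of $K$. Call a simplicial map $h\colon M\to I$ a \emph{labelling} if
\[f(\St\sigma)\subset U_{h\sigma}\quad\text{for every simplex $\sigma$ of $M$,}\]
with stars taken in the ambient complex. It is enough to check this for nondegenerate $\sigma$. By \eqref{eq-star}, if $h$ is a labelling then so is $h\lambda\colon M'\to I$ for any further subdivision.

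First we label $L$. By compactness there is $\epsilon>0$ such that, for each simplex $\sigma$ of $L$, the map $f$ takes the $\epsilon$-neighbourhood of $|\sigma|$ in $|K|$ into $U_{g\sigma}$. Choose $K'$ with stars of diameter less than $\epsilon$. Every simplex $\tau$ of $L'$ lies in a simplex $\sigma$ of $L$, and then $f(\St\tau)\subset U_{g\sigma}\subset U_{g\lambda\tau}$ by \eqref{eq-carrier}. So $g\lambda$ is a labelling of $L'$.

Now rename the current subdivision $K$, and suppose we have a labelling $h$ of $L\cup\sk_{n-1}K$ for some $n\geq0$. Let $\sigma$ be any of the finitely many $n$-simplices of $K$, degenerate or not. Its star lies in the star of each of its faces, and these faces are labelled. So by \eqref{eq-hyper} the compact set $\St\sigma$ is covered by the open sets
\[f^{-1}(U_i),\qquad i\in I_n,\quad\partial i=h\,\partial\sigma.\]
Let $\delta$ be a common Lebesgue number for these finitely many covers, and choose $K'$ with stars of diameter less than $\delta$.

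The map $\lambda$ takes $L'\cup\sk_{n-1}K'$ into $L\cup\sk_{n-1}K$, so $h\lambda$ is a labelling of $L'\cup\sk_{n-1}K'$. Let $\tau$ be a nondegenerate $n$-simplex of $K'$ that is not in $L'$. By \eqref{eq-star}, $\St\tau$ is a subset of $\St\lambda\tau$ of diameter less than $\delta$. So there is $i\in I_n$ with
\[f(\St\tau)\subset U_i\quad\text{and}\quad\partial i=h\,\partial(\lambda\tau)=h\lambda\,\partial\tau.\]
Sending each such $\tau$ to such an $i$ extends $h\lambda$ to a labelling of $L'\cup\sk_nK'$.

Subdivision does not change dimension, so after the step $n=\dim K$ every simplex is labelled. On $L$ we have only ever composed with $\lambda$. Since $|\tau|\subset\St\tau$, the final labelling gives the required map to $D$.
\end{proof}

\begin{propn}\label{propn-descent}
The projection $D\to\Sing W$ is a weak equivalence.
\end{propn}

\begin{proof}
We show that the adjoint map $p\colon|D|\to W$ is a weak equivalence. Note that $p\circ|(g,f)|=f$ for every simplicial map $(g,f)$ into $D$.

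The $U_i$ with $i\in I_0$ cover $W$, so $p$ is surjective on $\pi_0$. For $n\geq1$, Lemma \ref{lemma-label} with $K=\partial\Delta^{n+1}$ and $L$ a vertex shows that $p$ is surjective on $\pi_n$ at every vertex of $D$.

For injectivity let $n\geq0$ and let $\alpha\colon S^n\to|D|$ be a map such that $p\alpha$ is null-homotopic. We must show that $\alpha$ is null-homotopic. By simplicial approximation we may assume $\alpha=|(g,f)|$ for a map $(g,f)\colon L\to D$, where $L$ is the boundary of a subdivision $K$ of $\Delta^{n+1}$. Extend $f=p\alpha$ to $|K|$. By Lemma \ref{lemma-label} the map $(g\lambda,f)\colon L'\to D$ extends to $K'$ for some subdivision, so its realization is null-homotopic.

It remains to compare this map with $\alpha$. By \eqref{eq-carrier} the straight-line homotopy $H\colon|L|\times[0,1]\to|L|$ from $|\lambda|$ to the identity is defined and keeps each closed simplex of $L$ in itself. If $|\tau|\subset|\sigma|$ with $\tau$ in $L'$ and $\sigma$ in $L$, then
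\[fH(|\tau|\times[0,1])\subset f(|\sigma|)\subset U_{g\sigma}\subset U_{g\lambda\tau}.\]
So $(g\lambda\circ\mathrm{pr}_1,fH)$ is a simplicial homotopy $L'\times\Delta^1\to D$, and
\[\alpha\simeq\alpha\circ|\lambda|=|(g\lambda,f\circ|\lambda|)|\simeq|(g\lambda,f)|.\qedhere\]
\end{proof}

\begin{thm}\label{thm-sheaf}
Let $X$ be locally contractible and let $P$ be a fibrant object of a model category. Then $W\mapsto P^{\Sing W}$ is a hypersheafification of the constant presheaf $\underline P$. In particular $R\Gamma(X,\underline P)\simeq P^{\Sing X}$.
\end{thm}

\begin{proof}
The presheaf $P^{\Sing(-)}$ is levelwise fibrant. Applying $K\mapsto P^K$ to Proposition \ref{propn-descent} shows that it satisfies \eqref{eq-descent}. The maps $\Sing W\to\Delta^0$ induce a map $c\colon\underline P\to P^{\Sing(-)}$, which is a weak equivalence on every weakly contractible open set. These sets form a basis, so Lemma \ref{lemma-basis} applies to $c$.
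\end{proof}

We can also read off the \v Cech description of cohomology. The diagrams in the following statement are constant.

\begin{thm}\label{thm-cech}
Let $X$ and $P$ be as in Theorem \ref{thm-sheaf}.
\begin{enumerate}
\item If $(I,U)$ is a hypercover of $X$ by weakly contractible sets and $\Delta I$ is the category of simplices of $I$, then $R\Gamma(X,\underline P)\simeq\holim_{\Delta I}P$.
\item If $\fU$ is a complete cover of $X$ by weakly contractible sets, then $R\Gamma(X,\underline P)\simeq\holim_{\fU\op}P$.
\end{enumerate}
\end{thm}

\begin{proof}
In (1) the projection $D\to I$ is the diagonal of a levelwise weak equivalence. So $\Sing X\simeq D\simeq I\simeq N\Delta I$ by Proposition \ref{propn-descent}. Applied to the hypercover of Lemma \ref{lemma-complete}, this gives $\Sing X\simeq E(\fU)\simeq N(\fU\op)$ in (2). Now use Theorem \ref{thm-sheaf} and $P^{NC}\simeq\holim_CP$.
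\end{proof}

\begin{rk}
Part (2) applies to the distinct open sets of a hypercover as in (1). For $x\in X$, the simplices $l$ with $x\in U_l$ form a contractible Kan complex by \eqref{eq-hyper}. So if $x\in U_i\cap U_j$, the map $(i,j)\colon\Delta^m\amalg\Delta^n\to I$ extends to a simplex $l\colon\Delta^{m+n+1}\to I$ with $x\in U_l\subset U_i\cap U_j$.
\end{rk}

\section{Infinity-local systems}

\subsection{Comparison with singular cohomology}\label{sect-singular}

Recall that $\cat Y(X)=\Chp^{\Sing X}$.

\begin{thm}\label{thm-main}
Let $k$ be a commutative ring and $X$ a locally contractible space. Then $\cat H^M(X)$ and $\cat Y(X)$ are quasi-equivalent, that is, isomorphic in $Ho(\dgCat_{DK})$.
\end{thm}

\begin{proof}
Take $\cat M=\dgCat_{Mor}$ and $P=\Chp$. Then $\cat H^M(X)\simeq R\Gamma(X,\underline P)$. Over a field this is Lemma \ref{lemma-local}, since $\underline k\to\underline P$ is a levelwise weak equivalence. For the definition over other rings it is Theorem \ref{thm-cech}(2), since a basis is a complete cover. So by Theorem \ref{thm-sheaf} the dg-categories $\cat H^M(X)$ and $\cat Y(X)$ are isomorphic in $Ho(\dgCat_{Mor})$. Both are Morita fibrant, hence they are isomorphic in $Ho(\dgCat_{DK})$.
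\end{proof}

\subsection{Representations of the loop space}\label{sect-loop}

For a pointed space $X$ let $\Omega X$ be the monoid of Moore loops and $C_*(\Omega X)$ its dg-algebra of normalized chains. For a dg-algebra $A$ let $\Chp^A$ be the dg-category of cofibrant $A$-modules whose underlying complex is perfect. The following three results are used only in this subsection, where we work in $\dgCat_{DK}$.

\begin{itemize}
\item[(i)] Rigidification $\mathfrak C$ is a left Quillen equivalence from the Joyal model structure to simplicial categories \cite[Theorem 2.2.5.1]{HTT}. If $X$ is path connected, $\mathfrak C\Sing X$ is weakly equivalent to the simplicial category of Moore paths in $X$, and so to the one-object category $\Sing\Omega X$ \cite[Proposition 8.4]{RZ}.
\item[(ii)] Let $\Lambda$ take a simplicial category to the dg-category of normalized chains on its hom-spaces. It is the composite of $k$-linearization, normalization, and the inclusion of non-negatively graded dg-categories. All three preserve weak equivalences. The first and third are left Quillen and the second is part of a Quillen equivalence \cite{Tab10}. So $\Lambda$ preserves homotopy colimits.
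\item[(iii)] There is a derived internal hom with natural equivalences
\[\Map(\cat A,\RHom(\cat B,\cat C))\simeq\Map(\cat A\otimes^L\cat B,\cat C).\]
It is the dg-category of cofibrant right quasi-representable bimodules \cite[Theorem 6.1]{Toe}. In particular $\RHom(A,\Chp)\simeq\Chp^A$.
\end{itemize}

\begin{thm}\label{thm-loop}
For a pointed, path connected space $X$ there is a quasi-equivalence $\cat Y(X)\simeq\Chp^{C_*(\Omega X)}$.
\end{thm}

\begin{proof}
The Kan complex $K=\Sing X$ is the homotopy colimit of the constant diagram $\Delta^0$ on $\Delta K$. This remains true among quasi-categories, because the inclusion of $\infty$-groupoids in $\infty$-categories has a right adjoint, the maximal subgroupoid. So (i) and (ii) give
\[C_*(\Omega X)\simeq\Lambda\mathfrak CK\simeq\hocolim_{\Delta K}k.\]
By (iii) and the symmetry of $\otimes^L$ we then have, naturally in $\cat A$,
\begin{align*}
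\Map(\cat A,\Chp^{C_*(\Omega X)})&\simeq\Map(C_*(\Omega X),\RHom(\cat A,\Chp))\\
&\simeq\holim_{(\Delta K)\op}\Map(\cat A,\Chp)\simeq\Map(\cat A,\Chp^K).
\end{align*}
The Yoneda lemma in $Ho(\dgCat_{DK})$ finishes the proof.
\end{proof}

\begin{rk}
The dg-category of all cofibrant complexes is Morita fibrant in a larger universe. Using it in place of $\Chp$ gives the unbounded versions of Theorems \ref{thm-main} and \ref{thm-loop}, with the same proofs.
\end{rk}

\section{Examples}\label{sect-eg}

We finish with two examples concerning the hypotheses on $X$.

\begin{eg}
Give a poset $Q$ the topology whose open sets are the upward closed subsets. The sets $Q_{\geq q}$ are contractible and form a basis $\fB$ with $\fB\op\cong Q$. So $\cat H^M(Q)\simeq\Chp^{NQ}$, in agreement with McCord's weak equivalence $|NQ|\to Q$ \cite{McC}. If $Q$ has two minimal elements lying below two maximal ones, then $|NQ|$ is a circle. By Theorem \ref{thm-loop} the Morita cohomology of this non-Hausdorff four-point space is $\Chp^{k[t,t^{-1}]}$.
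\end{eg}

\begin{eg}
Proposition \ref{propn-descent} and Lemma \ref{lemma-basis} hold for all spaces, but Theorem \ref{thm-sheaf} needs a local hypothesis. Let $\cat M$ be the category of sets with the bijections as weak equivalences, so that hypersheaves are ordinary sheaves. Let $X$ be the Cantor set and $P=\{0,1\}$. Then $R\Gamma(X,\underline P)$ is the countable set of locally constant functions $X\to P$, while $P^{\Sing X}$ is the set of all functions.
\end{eg}

\end{document}
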